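\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Red}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\fr}{\mathfrak{fr}}
\newcommand{\sg}{\mathfrak{sg}}
\newcommand{\Sig}{\boldsymbol\Sigma^1}
\newcommand{\Pii}{\boldsymbol\Pi^1}
\newtheorem*{ab}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[The largest nontrivial covering number]{Self-coding trees and the problem of the largest nontrivial covering number}
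\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 03E35; Secondary: 03E15, 03E40}
\keywords{covering number, meager ideal, homogeneity number, free set, Sacks model, prism, tree forcing}

\begin{abstract}
A cardinal invariant is \emph{nontrivial} if it can be forced below the continuum. Geschke, Goldstern and Kojman raised the problem of finding a largest nontrivial covering number of a meager ideal, and proposed $\hm(c_{\max})$.

Let $\fr$ be the number of closed sets needed to cover $2^\om$ when no point of a set may be arithmetical in two other points of that set. We show that $\fr$ is nontrivial and prove:

\begin{ab}
There is a model of set theory in which $\fr=\aleph_2$ and every nontrivial covering number of an analytic family is at most $\aleph_1$.
\end{ab}

The forcing consists of the perfect trees that can be recovered from any two of their branches. Varying the means of recovery gives the first part of:

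\begin{ab}
\begin{enumerate}
\item There is no largest nontrivial covering number of a $\Sig_2$ family of closed nowhere dense sets. Given a proper class of Woodin cardinals, the same holds for projective families.
\item One nontrivial covering number of a $\Sig_2$ family of closed nowhere dense sets bounds, in ZFC, all nontrivial covering numbers of analytic families.
\end{enumerate}
\end{ab}
\end{abstract}

\maketitle

\section{Introduction}

Many cardinal invariants count the sets from a definable family that are needed to cover a Polish space. If the sets are closed and nowhere dense, one obtains the covering number of a \emph{meager ideal}. The smallest such number belongs to the ideal of all meager sets. Blass \cite{blass} began a classification of invariants by the complexity of their definitions. Goldstern and Shelah \cite{GS} then separated uncountably many of the simplest kind, and Kellner \cite{kellner} separated continuum many.

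There is more order near the top. Call an invariant \emph{nontrivial} if it can be forced to be less than $2^{\aleph_0}$. Zapletal \cite{Z1,Z2} showed, for a very wide class of invariants, that all the nontrivial ones are small in the iterated Sacks model. Geschke, Goldstern and Kojman \cite{GGK} proved that the homogeneity numbers of continuous pair-colorings on Polish spaces have a maximum, $\hm(c_{\max})$. By \cite{GKKS}, this number is nontrivial and lies at most one cardinal below the continuum.

The last section of \cite{GGK} raises the problem of finding a \emph{largest} nontrivial covering number of a meager ideal, with $\hm(c_{\max})$ as the candidate. For such a number $\mathfrak x$, the single inequality $\mathfrak x<2^{\aleph_0}$ would imply all the corresponding inequalities of the Sacks model.

We give a general method for defeating candidates. One explicit number defeats $\hm(c_{\max})$ and all other analytically defined candidates at once.

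\subsection{The results}
A family of sets is \emph{analytic} if it consists of sections of an analytic relation, indexed by an analytic set. Allowing more complicated index sets gives the $\Sig_2$ and the projective families. The invariants in Cicho\'n's diagram, and the homogeneity numbers and covering-by-functions numbers of \cite{GGK}, can all be written as covering numbers $\cov(\A)$ of analytic families.

Call $K\su2^\om$ \emph{free} if there are no distinct $u,v,z\in K$ such that $z$ is arithmetical in the pair $(u,v)$. Closed free sets are nowhere dense, and they form a coanalytic family. Let $\fr$ be its covering number.

\begin{thm}\label{A}
The number $\fr$ is nontrivial. Under CH there is a proper, cardinal preserving forcing extension in which $\fr=2^{\aleph_0}=\aleph_2$, while $\cov(\A)\le\aleph_1$ for every nontrivial analytic family $\A$ of the extension.
\end{thm}

Replacing the arithmetical functions by a larger countable set $\Red$ of functions, called a \emph{reducibility}, gives a number $\fr(\Red)\ge\fr$. These numbers defeat the more complicated candidates.

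\begin{thm}\label{B}
\begin{enumerate}
\item For every nontrivial $\Sig_2$ family $\A$ there is a nontrivial $\Sig_2$ family $\B$ of closed nowhere dense sets such that
\[\cov(\A)\le\aleph_1<\cov(\B)\]
in some forcing extension.
\item If there is a proper class of Woodin cardinals, the same is true with ``projective'' in both places.
\item For every Borel reducibility $\Red$, the number $\fr(\Red)$ is nontrivial, and there is a Borel reducibility $\Red'\supseteq\Red$ such that $\fr(\Red)<\fr(\Red')$ in some forcing extension.
\end{enumerate}
\end{thm}

Placing $\A$ and $\B$ on the two halves of $2^\om$ gives a nontrivial family whose covering number is provably at least $\cov(\A)$ and consistently larger. Iterating (3), with unions at limits, gives an increasing $\om_1$-sequence of nontrivial covering numbers, any two of which can be separated.

Nevertheless the analytic families and the Borel reducibilities have a common nontrivial bound.

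\begin{thm}\label{Cthm}
There is a nontrivial $\Sig_2$ family of closed nowhere dense sets whose covering number $\sg$ satisfies, in ZFC,
\[\cov(\A)\le\sg\qquad\text{and}\qquad\fr(\Red)\le\sg\]
for all nontrivial analytic families $\A$ and all Borel reducibilities $\Red$.
\end{thm}

By Theorem \ref{A}, no analytic family has this property. We do not decide whether some analytic family is largest among the nontrivial analytic families alone; see Problem \ref{open}.

\subsubsection{Structure of the paper}
Part I translates nontriviality into a statement about iterated perfect sets, studies free sets, and proves Theorem \ref{Cthm}. It builds on the geometric description of the Sacks model in \cite{kanovei,CP,Z1}. In particular, iterated perfect sets over ill-founded orders are due to Kanovei \cite{kanovei}.

Part II introduces the forcing and proves Theorems \ref{A} and \ref{B}. It rests on two ideas. First, when one piece of a tree is shrunk arbitrarily, the other pieces can record the change. This adapts the coding in Mostowski's non-amalgamation argument \cite{mostowski}; compare also Groszek and Slaman \cite{GrS}. Second, an analytic condition that holds for all well-ordered iterations must hold for an ill-founded one, and in an ill-founded iteration the place where two sequences begin to differ can carry an arbitrary real.

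\bigskip
\begin{center}
\Large{\sc Part I: Results in ZFC}
\end{center}

\section{Covering numbers and prisms}

\subsection{Basic definitions}
Write $\C=2^\om$ and $x\otimes y=(x(0),y(0),x(1),y(1),\dots)$. A closed subset of $\C$ is identified with the tree of initial segments of its points. Trees, countable orders and continuous maps are coded by elements of $\C$ in the usual way. Perfect sets are nonempty. See \cite{kechris,mosch} for descriptive set theory.

Whenever we speak of projective families or reducibilities, we assume a proper class of Woodin cardinals. Then projective statements are absolute between generic extensions, projective sets have the Baire property, and projective relations have projective uniformizations \cite{larson,mosch}. No large cardinals are used otherwise.

\begin{defn}
A \emph{family} $\A$ is given by an analytic set $R\su\C\times\C$ and a set $A\su\C$. Its members are the sets $R^y=\{x:(x,y)\in R\}$ for $y\in A$. The family is analytic, $\Sig_2$ or projective if $A$ is. The least number of members that cover $\C$ is $\cov(\A)$; it is $\infty$ if there is no cover.

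The family and its covering number are \emph{nontrivial} if $\cov(\A)<2^{\aleph_0}$ can be forced over every generic extension of the universe.
\end{defn}

All families below are $\Sig_2$ or projective, and they are reinterpreted in extensions by their definitions. Other uncountable Polish spaces reduce to $\C$ by a Borel isomorphism.

\subsection{Prisms}
Let $L$ be a countable linear order. For $x\in\C^L$ and $a\in L$, let $x\rest a$ be the restriction of $x$ to the coordinates strictly below $a$. For $P\su\C^L$ put $P\rest a=\{x\rest a:x\in P\}$. The \emph{section} of $P$ at $x\in P$ and $a$ is
\[P_{x,a}=\{x'_a:x'\in P,\ x'\rest a=x\rest a\}.\]

\begin{defn}
A continuous $g:\C^L\to\C^L$ is \emph{triangular} if, for every initial segment $J$ of $L$, two points agree on $J$ exactly when their images do. The range of a triangular map is a \emph{prism}.
\end{defn}

It is enough to check the segments with a last element. So, by compactness, triangularity is a Borel property of the codes. Triangular maps are closed under composition. Sections of prisms are perfect. Every \emph{box} $\prod_a[s_a]$ is a prism, where $s_a\in2^{<\om}$ is empty for all but finitely many $a$, and $[s]=\{x:s\su x\}$.

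Let $0<\alpha<\om_1$. The \emph{pattern} of a finite tuple $(x^i)_{i<k}$ of distinct points of $\C^\alpha$ is $d=(d_{ij})_{i\ne j}$, where $d_{ij}$ is the first coordinate at which $x^i$ and $x^j$ differ. There are countably many patterns. Put
\[Z_d=\{(x^i)_{i<k}:x^i\rest d_{ij}=x^j\rest d_{ij}\text{ for all }i\ne j\}.\]
This is a product of Cantor spaces, one for each $\xi<\alpha$ and each class of the equivalence relation ``$i=j$ or $d_{ij}>\xi$''. For $k=1$ it is $\C^\alpha$.

For the next two proofs, enumerate $\alpha\times\om$ without repetition as $(\xi_l,j_l)_{l<\om}$. For $x\in\C^\alpha$ let $x[n]=(x_{\xi_l}(j_l))_{l<n}$. For distinct $\sigma,\tau\in2^n$ let
\[d(\sigma,\tau)=\min\{\xi_l:\sigma(l)\ne\tau(l)\}.\]

The first lemma is a prism version of Mycielski's theorem \cite{mycielski}. Related versions appear in \cite{CP,schilhan}.

\begin{lemma}\label{generic}
For every pattern $d$, let $C_d\su Z_d$ be a countable intersection of dense open sets. There is a triangular $g$ such that every tuple from $\ran(g)$ with pattern $d$ lies in $C_d$. One can take $g$ arithmetical in codes for $\alpha$ and for the sequence of open sets.
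\end{lemma}

\begin{proof}
For patterns of pairs, add the dense open requirement $x^0_{d_{01}}\ne x^1_{d_{01}}$. List all requirements $(d,U)$, each infinitely often. We choose boxes $O_\sigma=\prod_\xi[s_{\sigma,\xi}]$ for $\sigma\in2^n$, decreasing along branches, such that
\begin{equation}\label{ties}
s_{\sigma,\xi}=s_{\tau,\xi}\quad\text{whenever }\xi<d(\sigma,\tau).
\end{equation}

At step $n$, begin by giving each $\sigma$ the box of its predecessor. Let $(d,U)$ be the $n$-th requirement. Consider in turn each tuple $(\sigma^i)$ from $2^n$ with $d(\sigma^i,\sigma^j)=d_{ij}$. The set $Z_d\cap\prod_iO_{\sigma^i}$ is a box in $Z_d$, and \eqref{ties} does not link the strings belonging to different factors of $Z_d$. We can therefore lengthen these strings, together with the strings linked to them, until this box lies in $U$. Finally make all diameters at most $2^{-n}$.

Let $g(x)$ be the point of $\bigcap_nO_{x[n]}$. This map is continuous, and by \eqref{ties} it preserves agreement on initial segments. If $(x^i)$ has pattern $d$, then $d(x^i[n],x^j[n])=d_{ij}$ for large $n$. So $(g(x^i))$ meets every requirement for $d$. The added requirements show that $g$ is triangular, and hence preserves patterns. Always taking the first suitable strings makes the construction arithmetical.
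\end{proof}

In particular, a Baire measurable map from $\C^\alpha$ to a Polish space is continuous on a prism.

The second lemma is a consequence of Zapletal's analysis of iterated ideals \cite{Z1,Z2}. We include a direct proof.

\begin{lemma}\label{few}
If fewer than $2^{\aleph_0}$ analytic sets cover $\C^\alpha$, then one of them contains a prism.
\end{lemma}

\begin{proof}
For each of the sets fix a real $r$ such that the set is $\Sigma^1_1(r)$ and a fixed code for $\alpha$ is recursive in $r$. By recursion on $\xi$, choose a point $x$ with $x_\xi\notin\Delta^1_1(r,x\rest\xi)$ for all $\xi$ and all these $r$. It lies in one of the sets, say $X$, with parameter $r$. Thus
\[B=\{x\in X:\forall\xi<\alpha\ \ x_\xi\notin\Delta^1_1(r,x\rest\xi)\}\]
is nonempty and $\Sigma^1_1(r)$. For every $\xi$, every nonempty $\Sigma^1_1(r)$ subset of $B$ contains two points which first differ at $\xi$. Otherwise some $\{x_\xi\}$ with $x\in B$ would be a $\Sigma^1_1(r,x\rest\xi)$ singleton.

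We construct nonempty $\Sigma^1_1(r)$ sets $B_\sigma\su B$, decreasing along branches, such that for distinct $\sigma,\tau\in2^n$,
\begin{equation}\label{proj}
B_\sigma\rest d(\sigma,\tau)=B_\tau\rest d(\sigma,\tau).
\end{equation}
If we shrink $B_\sigma$ to a nonempty $\Sigma^1_1(r)$ set $B'$, we replace each other $B_\tau$ by
\[\{x\in B_\tau:x\rest d(\sigma,\tau)\in B'\rest d(\sigma,\tau)\}.\]
This restores \eqref{proj} for the pairs containing $\sigma$. If $d(\sigma,\tau)<d(\sigma,\rho)$, then $d(\tau,\rho)=d(\sigma,\tau)$, and \eqref{proj} follows for $\tau,\rho$. If $d(\sigma,\tau)=d(\sigma,\rho)$, then $B_\tau$ and $B_\rho$ are cut by the same condition on coordinates below $d(\tau,\rho)$, and \eqref{proj} follows again.

To pass from level $n$ to level $n+1$, let $\xi=\xi_n$. Call $\sigma,\tau$ equivalent if $\sigma=\tau$ or $d(\sigma,\tau)>\xi$. Treat the classes in turn. For a representative $\sigma$, choose incompatible strings $s_0,s_1$ such that
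\[W=\bigcap_{i<2}\{x\rest\xi:x\in B_\sigma,\ s_i\su x_\xi\}\]
is nonempty, and shrink $B_\sigma$ by the condition $x\rest\xi\in W$. Now, for $\tau$ in this class, every element of $B_\tau\rest\xi$ extends in $B_\tau$ through both $s_0$ and $s_1$. Treating the remaining classes only imposes conditions on $x\rest\xi$, so this stays true. At the end put $B_{\tau^\frown i}=\{x\in B_\tau:s_i\su x_\xi\}$, using the strings of the class of $\tau$. Projections below $\xi$ are unchanged, and equivalent indices receive the same conditions. Hence \eqref{proj} holds at level $n+1$.

Write $X$ as the projection of a $\Pi^0_1(r)$ subset of $\C^\alpha\times\om^\om$. By further shrinking at each level, arrange that $B_\sigma$ has diameter at most $2^{-|\sigma|}$ and that all its points have witnesses extending a string $t_\sigma\in\om^{|\sigma|}$, where the $t_\sigma$ increase along branches. Let $g(x)$ be the point in the closures of all $B_{x[n]}$. Then $g$ is continuous and maps into $X$. It is triangular by \eqref{proj} and the incompatibility of the strings $s_0,s_1$.
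\end{proof}

\subsection{A criterion for nontriviality}

\begin{defn}
A \emph{probe} is a continuous $f:\C^L\to\C$, where $L$ is a countable well-order. A family has the \emph{prism property} if for every probe $f$ there is a prism $P$ such that $f[P]$ is contained in a member of the family.
\end{defn}

Let $\A$ be given by $R$ and $A$. Write $R$ as the projection of a closed set $E\su\C\times\C\times\om^\om$. For any countable linear order $L$, a \emph{solution} for a continuous $f:\C^L\to\C$ is a triple $(g,y,t)$ such that $g$ is triangular, $y\in A$, $t:\C^L\to\om^\om$ is continuous, and
\[(f(g(x)),y,t(x))\in E\quad\text{for all }x\in\C^L.\]
Apart from $y\in A$, these conditions are Borel in the codes.

The prism property is equivalent to the existence of a solution for every probe. Indeed, suppose $f\circ g$ maps into $R^y$. The Jankov--von Neumann theorem gives a Baire measurable choice of witnesses, and Lemma \ref{generic} makes it continuous on a smaller prism.

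We quote the basic properties of iterated Sacks forcing \cite{BL,kanovei,CP}. For countable $\alpha$, the countable support iteration of length $\alpha$ is proper and is equivalent to the set $\mathbb S_\alpha$ of prisms in $\C^\alpha$, ordered by inclusion.

\begin{fact}\label{sacks}
Let $z\in\C^\alpha$ be $\mathbb S_\alpha$-generic over $V$.
\begin{enumerate}
\item Every real of $V[z]$ is $f(z)$ for a probe $f\in V$.
\item For $\beta\le\alpha$, the tail $z\rest[\beta,\alpha)$ is generic over $V[z\rest\beta]$ for the prisms of that model.
\item For every real $r\in V[z]$ there are $\beta\le\alpha$ and a continuous $h\in V$ such that $r\in V[z\rest\beta]$ and $z\rest\beta=h(r)$.
\end{enumerate}
Moreover, let $p$ be a condition and $\dot x$ a name for a real in the iteration of length $\om_2$. There is a probe $f$ such that, for every prism $P$, some extension of $p$ forces $\dot x\in f[P]$.
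\end{fact}

\begin{lemma}\label{criterion}
A family is nontrivial if and only if it has the prism property in every generic extension. In that case its covering number is at most $\aleph_1$ in the iterated Sacks model.
\end{lemma}

\begin{proof}
Suppose $\A$ is nontrivial, and let $f$ be a probe in an extension $W$. Pass to a further extension in which $\cov(\A)<2^{\aleph_0}$. Lemma \ref{few}, applied to the preimages of a small cover, gives a solution for $f$ there. By Shoenfield or projective absoluteness there is one in $W$.

Conversely, force CH and then iterate Sacks forcing $\om_2$ times. By the prism property and Fact \ref{sacks}, the members of $\A$ indexed in the model of CH cover $\C$.
\end{proof}

For an analytic family the prism property is $\Pii_2$, and hence absolute. So such a family is nontrivial as soon as $\cov(\A)<2^{\aleph_0}$ holds in one generic extension.

\section{Covering by free sets}

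\subsection{Reducibilities}
A \emph{$\Sig_n$ function}, for $n\ge2$, will mean a function on $\C$ whose graph has a $\Sig_n$ definition which defines a total function in every generic extension. The composition of such a function with any continuous map from a Polish space is Baire measurable. For $n=2$ this holds in ZFC: the Shoenfield trees show that preimages of clopen sets are universally Baire \cite{FMW}.

\begin{defn}
A \emph{reducibility} is a countable set $\Red$ of functions $\C\to\C$ which contains the arithmetical functions and is closed under composition and under forming $x\mapsto\Phi(x)\otimes\Psi(x)$. We require that its members be all Borel, or all $\Sig_2$ functions, or all $\Sig_n$ functions for one $n$. Accordingly $\Red$ is Borel, $\Sig_2$ or projective.

Write $x\le_\Red y$ if $x=\Phi(y)$ for some $\Phi\in\Red$. A set is \emph{$\Red$-free} if it contains no distinct $u,v,z$ with $z\le_\Red u\otimes v$. Let $\fr(\Red)$ be the least number of closed $\Red$-free sets that cover $\C$.
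\end{defn}

The smallest reducibility gives $\fr$. Every nonempty open set contains three recursive points. So closed $\Red$-free sets are nowhere dense and $\fr(\Red)\ge\aleph_1$.

\begin{lemma}\label{free}
For every reducibility $\Red$ and every probe $f$ there is a prism $P$ such that $f[P]$ is $\Red$-free.
\end{lemma}

\begin{proof}
Let $f$ be defined on $\C^\alpha$. Let $\gamma\le\alpha$ be least such that on some box $f(x)$ depends only on $x\rest\gamma$. If $\gamma=0$, that box is as required. Otherwise compose $f$ with the natural triangular map onto the box and discard the coordinates from $\gamma$ on. We may thus assume that there are no $\delta<\alpha$ and no box on which $f(x)$ depends only on $x\rest\delta$.

Fix $\delta<\alpha$ and a box $O$ in $\C^{[\delta,\alpha)}$. The set of $t\in\C^\delta$ for which $f(t^\frown\cdot)$ is constant on $O$ is closed and has empty interior. So for comeager many $t$, all fibers of $f(t^\frown\cdot)$ are nowhere dense.

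Let $d$ be a pattern of triples and put $\delta=\max(d_{02},d_{12})$. Then $Z_d=Z'\times\C^{[\delta,\alpha)}$, where the second factor is the tail of $x^2$. The first factor determines $x^0$, $x^1$ and $x^2\rest\delta$, the last by a coordinate projection. For $\Phi\in\Red$ consider
\begin{equation}\label{bad}
\{(x^0,x^1,x^2)\in Z_d:f(x^2)=\Phi(f(x^0)\otimes f(x^1))\}.
\end{equation}
This set has the Baire property, and its section is nowhere dense over comeager many points of $Z'$. By the Kuratowski--Ulam theorem it is meager. Lemma \ref{generic} gives a prism whose triples of pattern $d$ avoid \eqref{bad}, for all $d$ and $\Phi$. Its image is $\Red$-free.
\end{proof}

\begin{lemma}\label{class}
If $\Red$ is Borel or projective, the closed $\Red$-free sets form a nontrivial family, which is coanalytic or projective, respectively. If $\Red$ is $\Sig_2$, some nontrivial $\Sig_2$ family consists of closed $\Red$-free sets.
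\end{lemma}

\begin{proof}
The first statement follows from Lemmas \ref{criterion} and \ref{free}.

For the second, let $\Red=\{\Phi_n:n<\om\}$. By coanalytic uniformization there are $\Sig_2$ functions $\Psi_n:\C\to\C^2$ with coanalytic graphs such that $\Phi_n$ is the first component of $\Psi_n$. Let $\B$ consist of the closed sets $K$ for which there are Borel maps $H_n:K^2\to\C^2$ with the following property: for all $n$ and all distinct $u,v\in K$, we have $H_n(u,v)=\Psi_n(u\otimes v)$, and the first component of $H_n(u,v)$ is not in $K\setminus\{u,v\}$. This is a $\Sig_2$ family of $\Red$-free sets.

In the proof of Lemma \ref{free} we can also require that each map
\[(x^0,x^1)\mapsto\Psi_n(f(x^0)\otimes f(x^1))\]
be continuous on the pairs from $P$ of each fixed pattern. It is then Borel on the pairs of distinct points of $P$. Composing with a Borel right inverse of $f\rest P$ gives the maps $H_n$, so $f[P]\in\B$. This argument works in every generic extension, and Lemma \ref{criterion} applies.
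\end{proof}

\subsection{Computing solutions}
A \emph{code of a probe} is a real which codes a well-order $L$ of $\om$ together with a continuous $f:\C^L\to\C$.

\begin{defn}
A reducibility $\Red$ \emph{solves} $\A$ if for every code $w$ of a probe $f$ there is a triangular $g\le_\Red w$ such that $\ran(f\circ g)$ is contained in a member of $\A$.
\end{defn}

\begin{lemma}\label{solve}
\begin{enumerate}
\item Every nontrivial $\Sig_2$ family is solved by a $\Sig_2$ reducibility. Every nontrivial projective family is solved by a projective reducibility.
\item If $\Red$ is Borel, the family of closed $\Red$-free sets is solved by a Borel reducibility $\Red'\supseteq\Red$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the relation ``$w$ is not a code of a probe, or $g$ is the first component of a solution for the probe coded by $w$''. It is $\Sig_2$, or projective. By Lemma \ref{criterion} its domain is $\C$ in every generic extension. Uniformize it by a function $J$ of the same class. This function remains total in extensions. In the first case this is because the Novikov--Kond\^o--Addison uniformization is given by a formula which works provably in ZFC. In the second it follows from projective absoluteness. Take the reducibility generated by $J$.

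(2) We use the uniform form of the Baire property. For every Borel $X\su\C\times\C$ there is a Borel function assigning to $w$ codes for an open set and for a sequence of dense open sets, such that $X_w$ agrees with the open set on the intersection of the sequence. This follows by the usual induction on Borel sets. If $X_w$ is meager, it misses that intersection.

In the proof of Lemma \ref{free}, the coordinate $\gamma$, the box, the pattern $d$ and the function $\Phi$ are specified by integers, given $w$. For each choice of these integers, the set \eqref{bad} is Borel jointly in $w$ and the triple, and $Z_d$ is identified with $\C$ recursively in $w$. Join the countably many resulting Borel functions into one function $J$. By Lemma \ref{generic}, the required triangular map can be taken arithmetical in $w\otimes J(w)$. Let $\Red'$ be generated by $\Red$ and $J$.
\end{proof}

\section{An upper bound}

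Call a countable transitive set $N$ \emph{suitable} if it satisfies ZFC without Power Set, formulated with Collection, together with ``$V_{\om+\om}$ exists''. This theory suffices for Fact \ref{sacks} and for the Borel case of Lemma \ref{free}. Forcing with $\mathbb S_\alpha$ preserves it.

\begin{defn}
Let $\G$ consist of the sets $f[P]$ such that, for some suitable $N$ and some $\alpha<\om_1^N$, the map $f\in N$ is a probe on $\C^\alpha$ and $P$ is a prism all of whose points are $\mathbb S_\alpha$-generic over $N$. Put $\sg=\cov(\G)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{Cthm}]
The family $\G$ is $\Sig_2$ and its members are compact. They are nowhere dense: every nonempty open set contains a real computing a code for the height of $N$, and no generic extension of $N$ contains such a real.

To see that $\G$ is nontrivial, work in any generic extension and let $f$ be a probe on $\C^\alpha$. Take a countable $M\prec H(\beth_\om^+)$ containing $f$, and let $N$ be its transitive collapse. The set $X$ of $N$-generic points of $\C^\alpha$ is Borel. By properness there is an $M$-generic prism, and it forces the generic point into $X$. By Lemma \ref{generic} it has a subprism which is contained in $X$ or disjoint from $X$. The second case is impossible by absoluteness. Hence $\G$ has the prism property.

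Now fix a set $\mathcal N$ of at most $\sg$ suitable models such that every real lies in an $\mathbb S_\alpha$-generic extension of some $N\in\mathcal N$, with $\alpha<\om_1^N$. Let $\A$ be a nontrivial analytic family, or the family of closed $\Red$-free sets for a Borel $\Red$. Let $r$ be a real coding its definition.

Given $x\in\C$, find $N\in\mathcal N$ and a generic $z$ with $x\otimes r\in N[z]$. By Fact \ref{sacks} there are $\beta$ and $h\in N$ such that $z\rest\beta=h(r)$ and $r\in N'=N[h(r)]$. Also $x=f(z\rest[\beta,\alpha))$ for a probe $f\in N'$, and this tail of $z$ is generic over $N'$.

The prism property of $\A$ holds in $N'$. For analytic $\A$ this is because $\Pii_2$ statements pass down to transitive models. For free sets it is Lemma \ref{free}. So, in $N'$, the prisms which $f$ maps into a member of $\A$ are dense. Both being a solution for an analytic family and being a closed $\Red$-free set are absolute between $N'$ and $V$. Thus $x$ lies in a member of $\A$ coded in $N'$. If $\beta=\alpha$, use a constant probe for this last step.

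The countable model $N'$ is determined by $N\in\mathcal N$ and $h\in N$. So at most $\sg$ such models occur, and $\cov(\A)\le\sg$.
\end{proof}

\bigskip
\begin{center}
\Large{\sc Part II: Independence results}
\end{center}

\medskip
Fix a reducibility $\Red$. To increase $\fr(\Red)$ we force with perfect sets that are as far from free as possible.

\section{Forcing with self-coding sets}

\subsection{The forcing $\Q$}
For a perfect $K\su\C$ let $\psi_K:\C\to K$ be the canonical homeomorphism: $\psi_K(x)$ takes direction $x(n)$ at the $n$-th splitting node on its path. Both $\psi_K$ and its inverse are uniformly recursive in $K$. For $s\in2^n$ put $K*s=\psi_K[[s]]$. These sets are the \emph{pieces of level $n$}. Two points in the same piece of level $n$ agree on their first $n$ digits.

\begin{defn}
A perfect set $K\su\C$ is \emph{self-coding} if $K\le_\Red u\otimes v$ for all distinct $u,v\in K$. Let $\Q$ be the set of self-coding sets, ordered by inclusion.
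\end{defn}

The largest condition is $\C$, and every piece of a condition is a condition. So the members of a generic filter have exactly one common point, the \emph{generic real}. The pieces of $K$ of any fixed level form a maximal antichain below $K$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $K,Y\in\Q$, then $\psi_K[Y]\in\Q$.
\item The generic real avoids every closed $\Red$-free set of the ground model.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From two points of $\psi_K[Y]$ one recovers $K$, then two points of $Y$, then $Y$, and finally $\psi_K[Y]$.

(2) The leftmost point of $K\in\Q$ is recursive in $K$, and hence $\Red$-reducible to any two other points of $K$. So $K$ is not contained in a closed $\Red$-free set $F$. Some piece of $K$ is then disjoint from $F$.
\end{proof}

\subsection{Fusion}
A union of two conditions need not be a condition, so the usual amalgamation has to be modified. Let $K\in\Q$, let $s\in2^n$, and let $B\in\Q$ be contained in $K*s$. Put
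\[A=B\cup\bigcup\{K*t:t\in2^n,\ t\ne s\},\]
and let $m\in\C$ be the code of the tree of $A$. The pieces of $A$ of level $n$ are $B$ and the sets $K*t$ with $t\ne s$. Define
\[K[s,B]=\bigcup_{t\in2^n}\{\psi_{A*t}(m\otimes x):x\in\C\}.\]
This perfect set is uniformly recursive in $m$ and $n$. We have $K[s,B]*t\su K*t$ for all $t\in2^n$, and $K[s,B]*s\su B$.

\begin{lemma}\label{step}
The set $K[s,B]$ is a condition. Moreover, one fixed Turing functional computes it from $K$, $s$ and any two of its points which lie in different pieces of level $|s|$.
\end{lemma}

\begin{proof}
Let $u,v\in K[s,B]$ be distinct. If they lie in different pieces of level $|s|$, then one of them, say $u$, lies in $K*t$ for some $t\ne s$. The point and $t$ can be found from $K,s,u,v$. Since $A*t=K*t$, the even digits of $\psi_{K*t}^{-1}(u)$ give $m$.

Otherwise both points lie in one set $A*t$. This set is a condition, so $A*t\le_\Red u\otimes v$. The even digits of $\psi_{A*t}^{-1}(u)$ again give $m$.
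\end{proof}

A \emph{schedule} is a recursive sequence $(s_j)_{j<\om}$ in $2^{<\om}$ whose lengths are nondecreasing and unbounded.

\begin{lemma}\label{fusion}
Let $(s_j)$ be a schedule and $K_0\in\Q$. Let $K_{j+1}=K_j[s_j,B_j]$, where $B_j\su K_j*s_j$ is an arbitrary condition. Then $K_\om=\bigcap_jK_j$ is a condition, and $K_\om*t\su K_{j+1}*t$ whenever $|t|=|s_j|$.
\end{lemma}

\begin{proof}
For $|t|=|s_j|$ the sets $K_i*t$, $i\ge j$, decrease. As in ordinary Sacks fusion, $K_\om$ is therefore perfect and $K_\om*t$ is their intersection.

Let $u,v\in K_\om$ be distinct. Choose $j$ with $u\rest|s_j|\ne v\rest|s_j|$. For every $i\ge j$ the two points lie in different pieces of $K_{i+1}$ of level $|s_i|$. By the uniformity in Lemma \ref{step}, the whole sequence $(K_i)_{i\ge j}$ is recursive in $K_j,u,v$. The tree of $K_\om$ is the intersection of the trees of the $K_i$, so it is arithmetical in $K_j,u,v$. Finally, $K_j\le_\Red u\otimes v$.
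\end{proof}

\begin{lemma}
The forcing $\Q$ is proper.
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $\Q$ and a condition $K_0$. Let $(D_n)$ list the dense subsets of $\Q$ in $M$. Use the schedule which lists $2^{<\om}$ by length and then lexicographically. Choose $B_j\in D_{|s_j|}\cap M$; inductively $K_j\in M$. Every piece of $K_\om$ of level $n$ lies below a member of $D_n\cap M$. So $K_\om$ is $M$-generic.
\end{proof}

\subsection{Iteration}
Let $\Q_{\om_2}$ be the countable support iteration of $\Q$ of length $\om_2$, with $\Q$ reinterpreted at each stage. Let $\dot c_\gamma$ name the generic real added at stage $\gamma$.

\begin{defn}
Let $I$ be a countable well-order. A nonempty closed set $P\su\C^I$ is \emph{thick} if, in every generic extension, every section $P_{x,\gamma}$ contains a self-coding set.
\end{defn}

\begin{lemma}\label{reading}
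Let $p\in\Q_{\om_2}$, and let $\dot x$ name an element of $\C$. There are a countably infinite $I\su\om_2$ and a probe $f:\C^I\to\C$ such that, for every thick $P\su\C^I$, some extension of $p$ forces $\dot x\in f[P]$.
\end{lemma}

\begin{proof}
We build a decreasing sequence $(p_l)_{l<\om}$ with $p_0=p$. By bookkeeping we also choose distinct ordinals $\gamma_i$ so that $I=\{\gamma_i:i<\om\}$ contains all the supports. For $\sigma\in(2^n)^n$ and a condition $q$, let $q*\sigma$ result from replacing $q(\gamma_i)$ by $q(\gamma_i)*\sigma(i)$ for each $i<n$.

At stage $n$ the ordinals $\gamma_0,\dots,\gamma_{n-1}$ have been chosen. We perform one step for each $\sigma\in(2^n)^n$, in lexicographic order. Suppose the step for $\sigma$ starts with $p_l$. Choose $r\le p_l*\sigma$ which decides $\dot x(n)$, say as $i_\sigma$. Define $p_{l+1}$ coordinatewise.
\begin{itemize}
\item[--] If $\gamma\notin\{\gamma_0,\dots,\gamma_{n-1}\}$, then $p_{l+1}(\gamma)$ names $r(\gamma)$ when $r\rest\gamma$ is in the generic filter, and $p_l(\gamma)$ otherwise.
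\item[--] If $\gamma=\gamma_i$ with $i<n$, then $p_{l+1}(\gamma)$ names $p_l(\gamma)[\sigma(i),B]$. Here $B=r(\gamma)$ when $r\rest\gamma$ is in the generic filter, and $B=p_l(\gamma)*\sigma(i)$ otherwise.
\end{itemize}
By Lemma \ref{step} this is a condition below $p_l$. Induction on the coordinates gives $p_{l+1}*\sigma\le r$.

From stage $i+1$ on, the strings used at coordinate $\gamma_i$ form a schedule which depends only on $i$. By Lemma \ref{fusion} and induction on the coordinates, there is a condition $q$ with support $I$, below all $p_l$, such that $q\rest\gamma$ forces $q(\gamma)=\bigcap_lp_l(\gamma)$. If $\sigma$ was treated at step $l$, then $q*\sigma\le p_{l+1}*\sigma$.

Let $\dot z$ name the point of $\C^I$ given by $\dot z_\gamma=\psi_{q(\gamma)}^{-1}(\dot c_\gamma)$. Define a continuous map $f$ by
\[f(z)(n)=i_\sigma,\qquad\text{where }\sigma=(z_{\gamma_i}\rest n)_{i<n}.\]
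For each $n$ the conditions $q*\sigma$, $\sigma\in(2^n)^n$, form a maximal antichain below $q$. Each of them forces $\dot x(n)=i_\sigma$ and $\dot z_{\gamma_i}\rest n=\sigma(i)$ for all $i<n$. So $q$ forces $\dot x=f(\dot z)$.

Now let $P$ be thick. We define $q'\le q$ with support $I$, so that $q'\rest\gamma$ forces $\dot z\rest\gamma\in P\rest\gamma$ for every $\gamma\le\om_2$. Suppose this holds at $\gamma\in I$. In the extension up to $\gamma$, the section of $P$ above $\dot z\rest\gamma$ contains a self-coding set $\dot Y$. Let $q'(\gamma)$ name $\psi_{q(\gamma)}[\dot Y]$, which is a condition by Lemma \ref{basic}. Then $\dot z_\gamma$ is forced into that section. At limits the requirement persists because the projections of $P$ are closed. Hence $q'$ forces $\dot z\in P$ and $\dot x\in f[P]$.
\end{proof}

\section{Consistency of $\cov(\A)<\fr(\Red)$}

By Lemma \ref{reading}, to keep $\cov(\A)$ small it suffices to find, for each probe, a thick set whose image lies in a member of $\A$. A prism over a well-order need not be thick, since all its sections may be free. We give two ways around this.

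\subsection{Keeping analytic covering numbers small}
Order $\Lambda=\om^{<\om}$ by the Kleene--Brouwer order: $a<b$ if $a$ properly extends $b$, or if $a$ is smaller at the first place where they differ. Identify $\C$ with $\C^\Lambda$ by a recursive homeomorphism. For a nonempty tree $T$ on $\om$ put
\[\widehat T=\{a\in\Lambda:(\lfloor a(i)/2\rfloor)_{i<|a|}\in T\}.\]
If $T$ is well-founded, then $\widehat T$ is well-ordered. If $b$ is a branch of $T$, then $2b+m$ is a branch of $\widehat T$ for every $m\in\C$. We regard $\C^{\widehat T}$ as the subset of $\C^\Lambda$ whose points vanish outside $\widehat T$.

\begin{lemma}\label{illfounded}
If $T$ is ill-founded, every prism in $\C^{\widehat T}$ contains a self-coding set.
\end{lemma}

\begin{proof}
Let $g$ be triangular on $\C^{\widehat T}$ and let $b$ be a branch of $T$. Choose $m\in\C$ which computes $T$, $b$ and $g$, and put $c=2b+m$. Define $\tau:\C\to\C^{\widehat T}$ by letting $\tau(x)_a=x$ if $a\su c$, and letting $\tau(x)_a$ be the zero sequence otherwise. The set $Y=\ran(g\circ\tau)$ is perfect and is arithmetical in $m$. It suffices to show that $m$ is arithmetical in any two distinct points $u,v\in Y$.

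The set
\[U=\{a\in\Lambda:u_{a'}\ne v_{a'}\text{ for some }a'\le a\}\]
is arithmetical in $u\otimes v$. The preimages of $u$ and $v$ under $g$ differ exactly at the coordinates $c\rest j$, $j<\om$. Since $g$ is triangular,
\[U=\{a\in\Lambda:c\rest j\le a\text{ for some }j\}.\]
If $i<c(j)$, then $(c\rest j)^\frown i$ is below every initial segment of $c$. Thus $c(j)$ is the least $i$ with $(c\rest j)^\frown i\in U$. So $U$ computes $c$, and $m=c\bmod2$.
\end{proof}

\begin{lemma}\label{analytic}
Let $\A$ be a nontrivial analytic family and $f:\C^I\to\C$ a probe. There is a thick $P$ such that $f[P]$ is contained in a member of $\A$.
\end{lemma}

\begin{proof}
Write $\C^I=\C^{I\times\Lambda}$, and order $I\times\Lambda$ lexicographically, comparing the $I$-coordinates first. Let $W$ be the set of nonempty trees $T$ such that the restriction of $f$ to $\C^{I\times\widehat T}$ has a solution $(g,y,t)$.

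The set $W$ is analytic. To see this, code $g$ and $t$ as maps on the fixed space $\C^{I\times\Lambda}$, by composing with the retraction that sets the other coordinates to zero. By compactness the conditions on a solution are then Borel in $(T,g,y,t)$, except for the analytic condition $y\in A$.

By the prism property, $W$ contains every nonempty well-founded tree. The set of well-founded trees is not analytic. Hence $W$ contains an ill-founded tree $T$. Take a solution $(g,y,t)$ for it and put $P=\ran(g)$. Then $f[P]\su R^y$.

We check that $P$ is thick as a subset of $\C^I$. In any generic extension, $T$ is still ill-founded and $g$ is still triangular. Fix $x=g(x^*)$ and $\gamma\in I$. The points of $P$ which agree with $x$ below $\gamma$ are the images of the points which agree with $x^*$ below $\gamma$. For such points, the block $\{\gamma\}\times\widehat T$ of the image depends only on the same block of the argument. The resulting map of $\C^{\widehat T}$ is triangular, and its range is $P_{x,\gamma}$. Lemma \ref{illfounded} applies.
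\end{proof}

\subsection{Keeping a solved family small}

\begin{lemma}\label{solved}
Suppose $\Red$ solves $\A$, and let $f:\C^I\to\C$ be a probe with $I$ infinite. There is a thick $P$ such that $f[P]$ is contained in a member of $\A$.
\end{lemma}

\begin{proof}
Identify $I$ with a well-order of $\om$, and let $w$ be a code of $f$. Regard $x\rest\gamma$ as a single real, by filling the remaining coordinates with zeros. Define a triangular map $e$ by
\[e(x)_\gamma=(w\otimes(x\rest\gamma))\otimes x_\gamma.\]
The probe $f\circ e$ has a code arithmetical in $w$. So there is a triangular $g\le_\Red w$ such that $\ran(f\circ e\circ g)$ is contained in a member of $\A$. Put $P=e[\ran(g)]$.

In any generic extension we still have $g\le_\Red w$. For $x\in\ran(g)$,
\[P_{e(x),\gamma}=\{(w\otimes(x\rest\gamma))\otimes v:v\in\ran(g)_{x,\gamma}\}.\]
This perfect set is arithmetical in $g$, $w$ and $x\rest\gamma$. Each of its points computes $w$ and $x\rest\gamma$. Hence it is self-coding.
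\end{proof}

\subsection{The models}

\begin{thm}\label{model}
Assume CH, and let $G$ be $\Q_{\om_2}$-generic over $V$. Cardinals are preserved, and in $V[G]$:
\begin{enumerate}
\item $\fr(\Red)=2^{\aleph_0}=\aleph_2$;
\item $\cov(\A)\le\aleph_1$ for every nontrivial analytic family $\A$;
\item $\cov(\A)\le\aleph_1$ for every family $\A$ which $\Red$ solves in $V$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the standard facts about countable support iterations, over CH, of proper forcings of size continuum \cite{shelah}. The iteration is proper and $\aleph_2$-c.c., and it forces $2^{\aleph_0}\le\aleph_2$. Each $V[G_\gamma]$ with $\gamma<\om_2$ satisfies CH, and any $\aleph_1$ reals of $V[G]$ lie in one of these models. Finally, $V[G]$ is an extension of $V[G_\gamma]$ by the iteration $\Q_{\om_2}$ of that model.

(1) Any $\aleph_1$ closed $\Red$-free sets are coded in some $V[G_\gamma]$. They are $\Red$-free there, because the functions in $\Red$ keep their values in extensions. By Lemma \ref{basic}, $c_\gamma$ avoids them all.

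(2) and (3). First let $\A$ be defined in $V$. By Lemma \ref{reading}, together with Lemma \ref{analytic} or Lemma \ref{solved}, every real of $V[G]$ lies in a set $f[P]$ such that, in $V$, we have $f[P]\su R^y$ for some $y\in A$. Both this inclusion and the statement $y\in A$ persist to $V[G]$ by absoluteness. So the at most $\aleph_1$ members of $\A$ indexed in $V$ cover $\C$.

An arbitrary nontrivial analytic family of $V[G]$ is defined in some $V[G_\gamma]$. It is nontrivial there, since its prism property is absolute. Apply the preceding paragraph over $V[G_\gamma]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{A} follows from Lemma \ref{class} and Theorem \ref{model}, applied to the arithmetical reducibility.

For parts (1) and (2) of Theorem \ref{B}, choose $\Red$ solving $\A$ by Lemma \ref{solve}. By Lemma \ref{class}, let $\B$ be a nontrivial family of closed $\Red$-free sets in the required class. Force CH without adding reals, so that $\Red$ still solves $\A$, and then force with $\Q_{\om_2}$. By Theorem \ref{model},
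\[\cov(\A)\le\aleph_1<\fr(\Red)\le\cov(\B).\]
For part (3), nontriviality is Lemma \ref{class}. For the separation, repeat this argument with the closed $\Red$-free sets as $\A$, using the reducibility $\Red'$ of Lemma \ref{solve}(2).
\end{proof}

\section{Concluding remarks and open problems}

Color a triple $0$ if it is $\Red$-free and $1$ otherwise. By Lemma \ref{free} every perfect set has a perfect $\Red$-free subset, so closed sets homogeneous of color $1$ are countable. Thus $\fr(\Red)$ is the number of closed homogeneous sets needed to cover $\C$. By Theorem \ref{B}(3), Borel colorings of triples give uncountably many nontrivial numbers of this kind, any two of which can be separated. For continuous colorings of pairs there are only two uncountable ones \cite{GGK}.

The model of Theorem \ref{A} makes every nontrivial analytic covering number small, as the Sacks model does. Yet the Covering Property Axiom of \cite{CP} fails in it, because that axiom implies $\cov(\A)\le\aleph_1$ for every family with the prism property.

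The theorem also shows that every analytic family of closed free sets fails the prism property. So covering by free sets cannot answer the following question.

\begin{problem}\label{open}
Is there a nontrivial analytic family $\A^*$ such that $\cov(\A)\le\cov(\A^*)$ holds, in all forcing extensions, for every nontrivial analytic family $\A$?
\end{problem}

The decoding in Lemma \ref{illfounded} uses one Turing jump.

\begin{problem}
Does Theorem \ref{A} remain true if free sets are defined by Turing reducibility?
\end{problem}

\end{document}
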